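\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{On completely multiplicative automatic sequences:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we give a short elementary proof of Li's theorem: a completely multiplicative automatic sequence either vanishes at all primes but at most one, or has the form $a(n)=\epsilon^{v_p(n)}\chi(n/p^{v_p(n)})$ for a prime $p$ and a Dirichlet character $\chi$. The analytic input of the earlier proofs is replaced by the observation that repeating the digits of an integer is a multiplication.
\end{abstract}

\section{Introduction}

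This article is concerned with the classification of complex-valued completely multiplicative automatic sequences (CMAS for short). In \cite{SP11}, Schlage-Puchta shows that a CMAS without zeros is almost periodic. In \cite{AG18}, Allouche and Goldmakher introduce mock characters and ask how close they must be to Dirichlet characters. In \cite{Li20}, Li obtains the complete classification, using density theorems of Ruzsa, a sieve, a result of Hu \cite{Hu17}, the poles of automatic Dirichlet series, and a theorem of Frantzikinakis and Host on block complexity. In \cite{KK19a}, Klurman and Kurlberg independently give a shorter argument, which leaves finitely many primes undetermined. It depends on a theorem of Elliott and Kish \cite{EK17}, which rests in turn on Tao's theorem on correlations of multiplicative functions \cite{Tao16}. The Elliott--Kish theorem is also used in the extensions to multiplicative sequences \cite{KK19b,Kon19}, and hence in \cite{KLM22}, where Li's theorem is recovered as Proposition~7.1, and in \cite{BS26}. Here we prove the whole of Li's theorem, in every base and with zeros allowed, without any of these results. Apart from elementary facts on congruences, we use only the density modulo $1$ of the multiples of an irrational number.

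We first find a word $e$ and an exponent $t$ such that all the words $(ewe)^t$ lead the automaton to the same state. Second, we show that, outside the degenerate case, a CMAS vanishes at only finitely many primes. The third part is the main one. Writing a string of $L$ digits $t$ times in base $k$ multiplies its value by $R=1+k^L+\dots+k^{(t-1)L}$. So if the sequence does not vanish at $R$, it takes a single value on all the $L$-digit integers of the form $ewe$. These integers fill a long segment of an arithmetic progression, and multiplicativity then forces the sequence to equal $1$ on a whole residue class. A small modification deals with the case where the sequence vanishes at $R$. Finally, we read off the Dirichlet character.

\section{Definitions, notation and a proposition on automata}

Sequences are indexed by the positive integers, and $v_p(n)$ is the exponent of the prime $p$ in $n$. Fix a base $k\ge2$. A \emph{word} is a finite, possibly empty, string of digits $0,\dots,k-1$. We write $|w|$ for the length of a word $w$, $[w]$ for its value in base $k$ (most significant digit first), and $w^t$ for $w$ repeated $t$ times.

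\begin{definition}
An \emph{automaton} consists of a finite set $S$ of states, an initial state $s_0$, a map $S\to S$ for each digit, and an output function $\tau:S\to\mathbf C$. Let $sw$ denote the state reached from $s$ by reading $w$ from left to right. A sequence $a$ is \emph{$k$-automatic} if there is an automaton such that $a([w])=\tau(s_0w)$ for every word $w$ beginning with a non-zero digit.
\end{definition}

This is equivalent to the definition by finiteness of the $k$-kernel \cite[Theorem~6.6.2]{AS03}.

\begin{definition}
A sequence $a$ is \emph{completely multiplicative} if $a(mn)=a(m)a(n)$ for all $m,n\ge1$. A prime $z$ with $a(z)=0$ is called a \emph{$0$-factor} of $a$.
\end{definition}

Throughout the article, $a$ is a $k$-automatic CMAS, $q$ is the number of states of an automaton generating it, and $p$ is a fixed prime divisor of $k$.

\begin{proposition}\label{words}
Let $t$ be a positive multiple of $q!$.
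\begin{enumerate}
\item[(i)] We have $sw^{2t}=sw^t$ for every state $s$ and every word $w$.
\item[(ii)] There is a word $e$, beginning with the digit $1$, such that $s_0(ewe)^t=s_0e$ for every word $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $t\ge q$, the state $sw^t$ lies on a cycle of the map induced by $w$. The length of this cycle is at most $q$, so it divides $t$.

(ii) Choose a word $u$ whose image $Su$ has the least possible cardinality, and put $e=(1u)^t$. Then $Se\subseteq Su$, so $Se$ also has the least possible cardinality. Let $v=ewe$. The set $Sev$ is contained in $Se$, because $v$ ends with $e$, and so it equals $Se$ by minimality. Thus $v$ permutes $Se$, and $v^t$ fixes every state of $Se$. By (i), we have $s_0ee=s_0e$. As $v$ begins with $e$, it follows that $s_0v^t=(s_0e)v^t=s_0e$.
\end{proof}

\section{Finiteness of the set of $0$-factors}

In this section, we separate the two cases of the classification, following \cite[Proposition~3]{Li20}.

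\begin{proposition}\label{zeros}
If $a(\ell)\ne0$ for some prime $\ell\ne p$, then $a$ has finitely many $0$-factors.
\end{proposition}

\begin{proof}
Suppose that there are infinitely many. Assign distinct $0$-factors $z_w\nmid k$ to the words $w$ of length less than $q$. By the Chinese remainder theorem, there is $m\ge1$ such that $z_w$ divides $k^{|w|}m+[w]$ for all these words. If $s$ is the state reached after reading $m$, then $\tau(sw)=0$ whenever $|w|<q$. Every state accessible from $s$ is accessible in fewer than $q$ steps, so $a$ vanishes at every integer whose expansion begins with that of $m$.

Since $p$ divides $k$ and $\ell\neq p$, the number $\log_k\ell$ is irrational, and its positive multiples are dense modulo $1$. Hence there are $n,i\ge1$ with $\log_km\le n\log_k\ell-i<\log_k(m+1)$. The expansion of $\ell^n$ then begins with that of $m$, although $a(\ell^n)=a(\ell)^n\ne0$. This is a contradiction.
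\end{proof}

\section{CMAS with finitely many $0$-factors}

In this section, we assume that $a$ has finitely many $0$-factors, and we show in three steps that it equals $1$ on a residue class.

Fix a positive integer $t$ divisible by $q!$ and by all the $0$-factors. Let $N$ be the product of $z^{v_z(t)}$ over the $0$-factors $z$ not dividing $k$. Then $N$ is coprime to $k$ and to $t/N$. Every $0$-factor divides $kN$, so
\begin{equation}\label{nonzero}
a(n)\ne0\quad\text{whenever}\quad\gcd(n,kN)=1.
\end{equation}

\begin{proposition}\label{pump}
There are $j\ge1$ and a divisor $M$ of $k^j$, whose prime divisors are exactly $p$ and the $0$-factors dividing $k$, such that
$$a(x+1)=a(k^{ti}x+1)$$
for every positive multiple $x$ of $M$ and every $i\ge0$.
\end{proposition}

\begin{proof}
Write $k=k_0k_1$, where $k_1$ is the largest divisor of $k$ divisible neither by $p$ nor by a $0$-factor. As $k_0\ge2$, we can choose $j$ with $k_0^j>k^t$. Put $M=k_0^j$ and $y=k_1^j$, so that $a(y)\ne0$ and $y<k^{j-t}$. For $x=Mn$, the integers
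$$y(x+1)=k^jn+y\qquad\text{and}\qquad y(k^tx+1)=k^{j+t}n+y$$
have expansions $u0^tu'$ and $u0^{2t}u'$, where $u$ is the expansion of $n$ and $u'$ is the word of length $j-t$ and value $y$. By Proposition~\ref{words}(i), $a$ takes the same value at both. Cancelling $a(y)$ gives the case $i=1$, and the general case follows by iteration.
\end{proof}

Let $e$ be the word given by Proposition~\ref{words}(ii), and put
$$E=[e],\qquad D=k^jN,\qquad Q=k^{|e|}D,\qquad r=DE+1.$$
Since $1\le E<k^{|e|}$ and $D\ge2$, we have $0<r<Q$.

\begin{proposition}\label{segment}
There are arbitrarily large integers $Y$ such that $a$ is constant on the set
$$A_Y=\{n:\ EY\le n<(E+1)Y,\ \ n\equiv r\!\!\pmod Q\}.$$
\end{proposition}

\begin{proof}
As $N$ is coprime to $k$, there are arbitrarily large $L\ge2|e|$ with $k^L\equiv1\pmod{N^2}$. Fix one, and put $Y=k^{L-2|e|}Q$. For a word $v=ewe$ of length $L$, we have
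$$D[v]+1=EY+Q[w]+r.$$
As $w$ varies, $[w]$ runs through $0,1,\dots,Y/Q-1$, so these integers are exactly the elements of $A_Y$.

Let $R=1+k^L+\dots+k^{(t-1)L}$, so that $R[v]=[v^t]$. Since $R\equiv t\pmod{N^2}$, the number $c=R/N$ is an integer congruent to $t/N$ modulo $N$, hence coprime to $N$. It is also coprime to $k$, because $R\equiv1\pmod k$. Thus $a(c)\ne0$ by \eqref{nonzero}. Choose $i\ge0$ with $c<k^{j+ti}$, and let $u$ be the word of length $j+ti$ and value $c$. Then
$$c\,\bigl(k^{ti}D[v]+1\bigr)=k^{j+ti}R[v]+c=[v^tu].$$
As $M$ divides $D$, Propositions~\ref{pump} and~\ref{words}(ii) give
$$a(c)\,a\bigl(D[v]+1\bigr)=a(c)\,a\bigl(k^{ti}D[v]+1\bigr)=\tau(s_0v^tu)=\tau(s_0eu).$$
Neither $c$ nor $u$ depends on $w$, so $a(D[v]+1)$ does not depend on $w$.
\end{proof}

\begin{proposition}\label{one}
We have $a(m)=1$ for every positive integer $m\equiv1\pmod{MN}$.
\end{proposition}

\begin{proof}
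First let $m\equiv1\pmod Q$ and $m>EQ$. Then $E/m<(E+1)/(m+Q)$. So if we take $Y$ large enough in Proposition~\ref{segment}, there is an integer $b\equiv r\pmod Q$ with
$$\frac{EY}{m}\le b<\frac{(E+1)Y}{m+Q}.$$
Both $bm$ and $b(m+Q)$ belong to $A_Y$. Moreover, $b\equiv1\pmod{kN}$, so $a(b)\ne0$ by \eqref{nonzero}. Hence $a(m)=a(m+Q)$. Therefore $a$ takes a single value $C$ on all large integers congruent to $1$ modulo $Q$, and $C\ne0$ by \eqref{nonzero}.

Now let $m\equiv1\pmod Q$ be arbitrary. For large $n\equiv1\pmod Q$, the identity $a(m)a(n)=a(mn)$ reads $a(m)C=C$, so $a(m)=1$. Finally, if $x$ is a positive multiple of $MN$, then $Q=k^{j+|e|}N$ divides $k^{ti}x$ for large $i$, and Proposition~\ref{pump} gives $a(x+1)=a(k^{ti}x+1)=1$.
\end{proof}

\section{Conclusion}

In this section, we deduce the classification \cite[Theorem~1]{Li20}. We use the convention $0^0=1$.

\begin{theorem}
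Let $a$ be a $k$-automatic CMAS, and let $p$ be any prime divisor of $k$. Then
\begin{itemize}
\item[--] either $a(\ell)=0$ for every prime $\ell\ne p$,
\item[--] or there is a Dirichlet character $\chi$ such that, with $\epsilon=a(p)$,
$$a(n)=\epsilon^{v_p(n)}\,\chi\!\left(\frac{n}{p^{v_p(n)}}\right)\qquad\text{for all }n\ge1.$$
\end{itemize}
\end{theorem}

\begin{proof}
If the first alternative fails, then Section~4 applies, by Proposition~\ref{zeros}. Define $\chi(n)=a(n)$ if $n$ is coprime to $MN$, and $\chi(n)=0$ otherwise. This function is completely multiplicative, and $\chi(1)=1$. Suppose that $n\equiv n'\pmod{MN}$ are coprime to $MN$, and choose $m\ge1$ with $mn\equiv1\pmod{MN}$. By Proposition~\ref{one}, we have $a(m)a(n)=1=a(m)a(n')$, so $a(n)=a(n')\ne0$. Thus $\chi$ is a Dirichlet character modulo $MN$.

Every prime divisor of $MN$ other than $p$ is a $0$-factor. Hence $a(n)=\chi(n)$ for all $n$ not divisible by $p$, and the formula follows by complete multiplicativity.
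\end{proof}

Since $a$ takes finitely many values, $\epsilon$ is $0$ or a root of unity. If $\epsilon=0$ in the second alternative, then $a=\chi$, and the formula also holds with $p$ replaced by any prime $p'\nmid MN$ and $\epsilon$ by $\chi(p')$. So, for a suitable prime, $\epsilon$ can always be taken to be a root of unity, as in \cite{Li20}.

\section{Acknowledgement}

Several ingredients come from earlier work. The theorem is due to Li, and so is the argument for Proposition~\ref{zeros}, in which we have only replaced an appeal to \cite{SP11} by a shortest-path argument. A relation of the form $a(k^ix+1)=a(k^{i'}x+1)$ is the starting point of \cite{KK19a}, where the Elliott--Kish theorem is applied to it. Proposition~\ref{pump} refines this relation so as to control the prime divisors of the modulus. Idempotent powers of words, and the exchange of equivalent blocks of digits before and after a multiplication, are used in \cite{Kon19}. Proposition~\ref{words} is standard in the theory of finite semigroups. The passage from large $m$ to all $m$ in Proposition~\ref{one} is the usual argument for eventually periodic multiplicative functions; see \cite{AG18,KLM22}. To our knowledge, the new points are Proposition~\ref{segment} and its use in Proposition~\ref{one}.

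\end{document}
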